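# An 8/5-Approximation for Min-Power Steiner Tree, and Breaking 3/2 for Min-Power Spanning Tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $(8/5+\varepsilon)$-approximation for min-power Steiner tree. The best previous ratio was $3\ln4-9/4+\varepsilon\approx1.909$, in expectation. We also show that min-power spanning tree can be approximated within a constant strictly below $3/2$, and we answer a question of Grandoni on decompositions of min-power Steiner trees.

## 1. Introduction

Let $G=(V,E)$ be a connected graph with edge costs $c:E\to\mathbb Q_{\ge0}$, and let $R\subseteq V$ be a set of at least two terminals. The *power* $p(S)$ of a subgraph $S$ is the sum, over its vertices $v$, of the largest cost of an edge of $S$ at $v$. *Min-power Steiner tree* asks for a tree containing $R$ of minimum power, denoted OPT. *Min-power spanning tree* is the case $R=V$.

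**Previous results.** Grandoni [5] gave a randomized algorithm for min-power Steiner tree with expected ratio $3\ln4-\frac94+\varepsilon<1.909$. It uses the iterative randomized rounding of Byrka, Grandoni, Rothvoß and Sanità [3].

For min-power spanning tree, Althaus et al. [1] obtained $5/3+\varepsilon$. Nutov and Yaroshevitch [7] reached $3/2$ for costs in $\{0,1\}$, and Grandoni [5] obtained $3/2+\varepsilon$ for general costs. To my knowledge, the ratios $1.909$ and $3/2$ have not been improved since.

**New results.**

**Theorem 1.** For every fixed $\varepsilon>0$, min-power Steiner tree has a deterministic polynomial-time $(8/5+\varepsilon)$-approximation algorithm.

**Theorem 2.** Min-power spanning tree has a deterministic polynomial-time $(3/2-10^{-10})$-approximation algorithm. For costs in $\{0,1\}$, the ratio improves to $1.498$.

The gain in Theorem 2 is small, and we have not optimized it or the running time. It shows that $3/2$ is not the approximability threshold.

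Grandoni also proved that a Steiner tree can be decomposed into components with at most $h^h$ terminals, losing a factor $1+14/h$ in power. He asked whether $2^{O(h)}$ terminals suffice for a factor $1+O(1/h)$. Lemma 3 achieves $2^h$ terminals and the factor $1+3/h$.

**Methods and credit.** We use the witness trees of [3]. As in the local search of Traub and Zenklusen [8], our algorithm repeatedly inserts a component and drops redundant witness edges. Its potential changes with a time parameter $t\in(0,1]$. A similar time-dependent exchange process is used for submodular maximization in [4]. Our decomposition adapts that of Borchers and Du [2].

The main new idea is to use *a different witness tree at each time $t$*. At a fixed time, a single number summarizes how the witness edges entering a subtree affect its cost. This lets us bias the witness tree away from expensive edges by a suitable amount for each $t$.

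For Theorem 2, we show that the same algorithm beats $3/2$ unless the optimum is nearly a minimum spanning tree made of long paths. A local search for packing paths in a matroid handles that remaining case.

## 2. Thresholds and decomposition

Fix a threshold $\theta\ge0$. An edge is *active* if its cost exceeds $\theta$. A vertex is active in a tree $S$ if it meets an active edge of $S$. Writing $V_\theta(S)$ for the set of active vertices, we have

$$p(S)=\int_0^\infty |V_\theta(S)|\,d\theta. \tag{1}$$

The active edges form a forest, so there are at most $|V_\theta(S)|$ of them. In particular, $c(S)\le p(S)$.

**Binary expansion.** Root a tree $S$ at a leaf $r$. Consider a vertex $v$ with $d\ge2$ child edges $e_1,\dots,e_d$, ordered by nonincreasing cost. Replace $v$ by a path $v_1,\dots,v_{d-1}$ of zero-cost dummy edges. Attach the parent edge to $v_1$, attach $e_i$ to $v_i$ for $i<d$, and attach $e_d$ to $v_{d-1}$.

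We call the nodes $v_i$ *forks*. Each fork has two child edges: its *left* edge $e_i$, and its *right* edge, which is a dummy edge or $e_d$. Vertices with at most one child are unchanged. At every threshold, the active child edges of $v$ form a prefix $e_1,\dots,e_i$.

**Lemma 3.** Let $h\ge1$ be an integer.

(a) A tree $S$ with leaf set $R$ is covered by subtrees $S_1,\dots,S_q$ with leaf sets $Q_a\subseteq R$ such that:

- $2\le|Q_a|\le2^h$ for every $a$;
- the incidence graph of the hypergraph $(R,\{Q_a\})$ is a tree;
- $\sum_a p(S_a)\le(1+3/h)\,p(S)$.

(b) The edges of any tree $T$ can be partitioned into subtrees with at most $2^{h+1}$ edges each and total power at most $(1+3/h)\,p(T)$.

Part (b) is essentially known [1]. We include it because it follows from the same construction.

*Proof.* (a) Take the binary expansion of $S$. The depth of a fork is the number of forks strictly above it. Choose a uniformly random residue modulo $h$, and mark the forks whose depth has that residue. At each marked fork, separate the parent edge from the two child edges, which stay together.

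This partitions the edges into subtrees, called *blocks*. The top of a block is $r$ or a marked fork, and its bottom nodes are terminals or marked forks. A block has at most $2^h$ bottom nodes. The block containing $r$ has at most $2^{h-1}$.

For a fork $y$, let $P(y)$ be the downward path to a leaf that takes the left edge at $y$ and the right edge at every later fork. These paths are edge-disjoint: walking upward from any edge of $P(y)$, the first left edge encountered identifies $y$.

Extend each block by $P(y)$ for each of its bottom forks $y$, and contract the dummy edges. This gives the trees $S_a$. Each has between $2$ and $2^h$ leaves, all of them terminals. An extended block contains its bottom terminals and exactly one terminal below each bottom fork. By bottom-up induction, the incidence graph is a tree.

Fix $\theta$, and let $v$ be an active vertex with $i$ active child edges. The active edges at $v$ can be separated into different blocks only at its first $i$ forks. They therefore lie in at most $1+i/h$ blocks in expectation. Also, each active edge lies on an appended path with probability at most $1/h$, and it then adds at most two to $\sum_a|V_\theta(S_a)|$. If $S$ has $s$ active edges, it follows that

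$$\mathbb E\sum_a|V_\theta(S_a)|\le |V_\theta(S)|+\frac{s}{h}+\frac{2s}{h}\le\Big(1+\frac3h\Big)|V_\theta(S)|.$$

Integrate using (1), and choose the best residue.

(b) Attach a new leaf to every vertex of $T$ by a zero-cost edge, and apply the construction above. The unextended blocks partition $E(T)$ into subtrees, whose total power is at most that in (a). Every edge of $T$, except possibly one next to the root edge, is a child edge of a fork. A block contains the child edges of fewer than $2^h$ forks, so it contains at most $2^{h+1}$ edges of $T$. ∎

## 3. An exchange algorithm with a changing potential

A *piece* is a pair $(C,W)$, where $C$ is a tree in $G$ and $W$ is a tree on a set $Q\subseteq R\cap V(C)$. We call $W$ the *witness tree*. Its edges need not belong to $G$. Each edge $f\in W$ stands for the path $C[f]$ between its endpoints in $C$.

For $Y\subseteq W$, the *load* $\lambda_Y(v,\theta)$ is the number of $f\in Y$ such that $C[f]$ contains an active edge at $v$. For $t\in(0,1]$, define

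$$F_t(C,Y)=\sum_{v\in V(C)}\int_0^\infty\Big(1-(1-t)^{\lambda_Y(v,\theta)}\Big)\,d\theta,$$

where $0^0=1$. By (1), $F_1(C,Y)$ is the power of $\bigcup_{f\in Y}C[f]$. The ratio $F_t(C,Y)/t$ is nonincreasing in $t$.

Given a list $\mathcal K$ of pieces, a *cover* is a subfamily whose witness trees together connect $R$. Put

$$\Gamma(t)=\min_{\text{covers }\mathcal C\subseteq\mathcal K}\ \sum_{(C,W)\in\mathcal C}F_t(C,W).$$

The minimizing cover may depend on $t$. The ratio $\Gamma(t)/t$ is also nonincreasing.

**Lemma 4.** Suppose we are given $\mathcal K$, rationals $z,\varepsilon\in(0,1)$, and a cover consisting of $|R|-1$ pieces with one witness edge each. Let $A$ be the total power of the trees in this cover. Then we can deterministically find a Steiner tree of power at most

$$(1+\varepsilon)\Big(\tau A+\int_\tau^1\frac{\Gamma(t)}t\,dt\Big)$$

for some $\tau\in[z/2,z]$. The running time is polynomial in the input size, $|\mathcal K|$, $1/z$ and $1/\varepsilon$.

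*Proof.* A *state* $X$ is a collection of copies of pieces, each with a set $Y\subseteq W$ of surviving witness edges, such that all surviving edges together form a spanning tree on $R$. We also write $X$ for this spanning tree. Let $F_t(X)$ be the sum of $F_t(C,Y)$ over the copies. The paths represented by $X$ connect $R$, and their union has power at most $F_1(X)$.

*Insertions.* Fix $t$ and $X$, and give each $f\in X$ the weight

$$\omega(f)=F_t(X)-F_t(X-f)\ge0.$$

Since $1-(1-t)^\lambda$ is concave in the integer $\lambda$, deleting a set $D\subseteq X$ lowers $F_t$ by at least $\omega(D)$.

To insert a piece $(C,W)$ on the terminal set $Q$, compute a minimum $\omega$-weight spanning tree of $X/Q$. Let $D(Q)$ be the set of edges of $X$ that it omits. Delete $D(Q)$, and add a fresh copy of $(C,W)$ with all its witness edges. The result is a state $X'$ with

$$F_t(X')\le F_t(X)-\omega(D(Q))+F_t(C,W). \tag{2}$$

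Let $n_s(Q)$ be the number of components of $(R,\{f\in X:\omega(f)\le s\})$ that meet $Q$. Kruskal's algorithm gives

$$\omega(D(Q))=\int_0^\infty(n_s(Q)-1)\,ds.$$

A cover with terminal sets $Q_a$ connects all these components, so $\sum_a(n_s(Q_a)-1)\ge n_s(R)-1$. Integrating,

$$\sum_a\omega(D(Q_a))\ge\omega(X). \tag{3}$$

*The algorithm.* Take an integer $m\ge|R|$ and set $t_i=(1-1/m)^i$. Let $N$ be the least index with $t_N\le z$, and put $\tau=t_N\in[z/2,z]$. Since $N\le m\ln(1/z)+1$, a polynomially large $m$ ensures

$$\big(1+(m-1)^{-2}\big)^N\le1+\varepsilon.$$

Let $X_N$ be the given cover. For $i=N-1,\dots,0$, obtain $X_i$ from $X_{i+1}$ by inserting one piece of $\mathcal K$ or by doing nothing, choosing the option that minimizes $F_{t_i}$. Return a Steiner tree contained in the paths of $X_0$. The integrals defining $F_{t_i}$ are finite sums of rationals of polynomial bit length, so the running time is as claimed.

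*One step.* Write $t=t_i$, $t'=t_{i+1}$ and $X=X_{i+1}$. Take an inclusion-minimal cover attaining $\Gamma(t)$. It has fewer than $m$ pieces. Consider inserting each of them with probability $1/m$, and doing nothing with the remaining probability. The algorithm does at least as well, so (2) and (3) give

$$F_t(X_i)\le F_t(X)-\frac{\omega(X)}m+\frac{\Gamma(t)}m. \tag{4}$$

Consider a copy, a vertex and a threshold with load $\lambda$. Their contribution to $F_t(X)$ is $g(t)=1-(1-t)^\lambda$, and their contribution to $\omega(X)$ is $t\,g'(t)$. We have $t-t'=t/m=t'/(m-1)$, so Taylor's theorem yields

$$g(t)-\frac tm g'(t)\le g(t')+\frac{1}{(m-1)^2}\binom\lambda2(t')^2(1-t')^{\lambda-2}\le\big(1+(m-1)^{-2}\big)g(t').$$

The last inequality uses $\Pr[\mathrm{Bin}(\lambda,t')=2]\le\Pr[\mathrm{Bin}(\lambda,t')\ge1]$.

Moreover, $\Gamma(t)/m=(t-t')\Gamma(t)/t\le\int_{t'}^t\Gamma(s)/s\,ds$. Thus (4) implies

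$$F_{t_i}(X_i)\le\big(1+(m-1)^{-2}\big)F_{t_{i+1}}(X_{i+1})+\int_{t_{i+1}}^{t_i}\frac{\Gamma(s)}s\,ds.$$

All initial loads are at most one, so $F_\tau(X_N)\le\tau A$. Iterating the last inequality proves the lemma. ∎

## 4. Witness trees

**Lemma 5.** Let $C$ be a tree with leaf set $Q$, where $|Q|\ge2$. Then

$$\int_0^1\min_W\frac{F_t(C,W)}t\,dt\le\frac85\,p(C),$$

where the minimum is over spanning trees $W$ on $Q$.

Substitute $x=1-t$, and define

$$\varphi_x(\lambda)=\frac{1-x^\lambda}{1-x}=1+x+\dots+x^{\lambda-1}.$$

Then

$$\frac{F_t(C,W)}t=\sum_v\int_0^\infty\varphi_x(\lambda_W(v,\theta))\,d\theta. \tag{5}$$

For each $x\in(0,1)$ we will construct a random witness tree. We first fix the parameters of the construction.

### 4.1 Parameters

Define the following polynomials, all positive on $(0,1)$:

$$s_0=x+2x^3(1-x),\qquad s_1=x^2-2x^3(1-x)^2,$$

$$s_2=2x^6-x^7,\qquad s_j=x^{3j-1}\quad(j\ge3).$$

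They satisfy

$$x(1+s_j)\le s_0+s_{j+1}\qquad(j\ge0,\ 0\le x\le1). \tag{6}$$

Indeed, the right side minus the left side is $2x^3(1-x)+s_{j+1}-xs_j$, which equals

- $0$ for $j=0$;
- $x^3\big(1-x^2(2-x)^2\big)$ for $j=1$;
- $2(1-x)(x^3-x^7)$ for $j=2$;
- $(1-x)\big(2x^3-x^{3j}(1+x)\big)$ for $j\ge3$.

Each of these is nonnegative on $[0,1]$.

Next define nonnegative *credits*

$$b_0=0,\qquad b_1=\frac3{10},\qquad b_j=\frac35-\frac1{3j}\quad(j\ge2).$$

Let $\mu_{j,i}=\int_0^1x^is_j(x)\,dx$, and let $H_i$ be the $i$-th harmonic number. Put

$$A_{j,0}=1+\mu_{j,0}+b_j,$$

$$A_{j,i}=H_{i+1}+\mu_{j,i}+b_j-b_{j+1}-(i-1)b_1\qquad(i\ge1).$$

**Claim 6.** $A_{j,i}\le8/5$ for all $i,j\ge0$.

*Proof.* For $i\ge2$ we have $A_{j,i+1}-A_{j,i}\le\frac1{i+2}-\frac3{10}<0$. So it suffices to consider $i\le2$. Direct integration gives the following values.

| $j$ | $\mu_{j,0}$ | $\mu_{j,1}$ | $\mu_{j,2}$ | $A_{j,0}$ | $A_{j,1}$ | $A_{j,2}$ |
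|---|---|---|---|---|---|---|
| 0 | 3/5 | 2/5 | 25/84 | 8/5 | 8/5 | 643/420 |
| 1 | 3/10 | 97/420 | 79/420 | 8/5 | 671/420 | 667/420 |
| 2 | 9/56 | 5/36 | 11/90 | 1339/840 | 19/12 | 8/5 |
| 3 | 1/9 | 1/10 | 1/11 | 8/5 | 283/180 | 3161/1980 |

All entries in the last three columns are at most $8/5$.

For $j\ge4$ we have $\mu_{j,i}=1/(3j+i)$. Hence $A_{j,0}=8/5$, and

$$\mu_{j,i}+b_j-b_{j+1}\le\frac1{3j+3}\le\frac1{15}.$$

This gives $A_{j,1}\le\frac32+\frac1{15}<\frac85$ and $A_{j,2}\le\frac{11}6-\frac3{10}+\frac1{15}=\frac85$. ∎

### 4.2 Construction

Root $C$ at a leaf $r$ and take its binary expansion. Assign a *type* to each edge, from the top down:

- The root edge has type $0$.
- At a non-root node with one child, the child edge has the same type as the parent edge.
- At a fork whose parent edge has type $j$, the left edge has type $j+1$ and the right edge has type $0$.

The types do not depend on $x$.

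Now fix $x\in(0,1)$. Each fork independently *selects* one of its two child edges. If its parent edge has type $j$, it selects the left edge with probability $s_{j+1}/(s_0+s_{j+1})$, and the right edge otherwise.

The *representative* of a non-root node is the leaf reached by walking downward from it, taking the selected edge at every fork. For each fork, create a witness edge between the representatives of its two children. Also join $r$ to the representative of its child. By induction on subtrees, these edges form a spanning tree $W_x$ on $Q$.

For an edge $e$ of the expansion, let $w(e)$ be the number of witness edges whose path uses $e$.

**Claim 7.** If $e$ has type $j$, then $\mathbb E\,\varphi_x(w(e))\le1+s_j(x)$.

*Proof.* We use induction from the top. The root edge has $w=1$, and $w$ does not change at a node with one child.

Consider a fork whose parent edge $e$ has type $j$. Every witness edge whose path uses $e$ ends at the representative of the fork. Thus the selected child edge has $w=w(e)+1$, and the other child edge has $w=1$. In particular, $w(e)$ depends only on selections above the fork.

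Let $e'$ be a child edge, of type $j'\in\{0,j+1\}$. Since $\varphi_x(w+1)=1+x\varphi_x(w)$, the induction hypothesis and (6) give

$$\mathbb E\,\varphi_x(w(e'))=1+\frac{s_{j'}}{s_0+s_{j+1}}\,x\,\mathbb E\,\varphi_x(w(e))\le1+s_{j'}.\qquad∎$$

### 4.3 Proof of Lemma 5

Fix $\theta$. For an active vertex $v$ of $C$, put

$$a(v)=\int_0^1\mathbb E\,\varphi_x(\lambda_{W_x}(v,\theta))\,dx.$$

Give each active edge of type $j$ the credit $b(e)=b_j$, and each inactive edge the credit $0$. We claim that

$$a(v)+b(\text{parent edge of }v)-\sum_{e\text{ child edge of }v}b(e)\le\frac85, \tag{7}$$

where the parent term is zero for the root.

The root has load one, so (7) holds there. Let $v$ be another active vertex. Suppose its parent edge $e_0$ has type $j$, and that it has $d$ children.

*Case 1: $d\le1$, or no child edge is active.* The load is $w(e_0)$. By Claim 7, $a(v)\le1+\mu_{j,0}$. So the left side of (7) is at most $A_{j,0}$.

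*Case 2: $d\ge2$, and some child edge is active.* Let $i\ge1$ be the smaller of $d-1$ and the number of active child edges. A witness edge whose path uses an active edge at $v$ either uses $e_0$ or was created at one of the forks $v_1,\dots,v_i$. So the load is at most $w(e_0)+i$. By Claim 7,

$$\mathbb E\,\varphi_x(w(e_0)+i)\le1+x+\dots+x^i+x^is_j(x).$$

Hence $a(v)\le H_{i+1}+\mu_{j,i}$.

The child edges $e_1,\dots,e_i$ are active. The first has type $j+1$. The others have type $1$, because their forks are entered by right edges. So the left side of (7) is at most $A_{j,i}$.

In both cases, Claim 6 gives (7).

Sum (7) over the active vertices. Both endpoints of an active edge are active, so the credits cancel and

$$\sum_{v\in V_\theta(C)}a(v)\le\frac85|V_\theta(C)|.$$

Integrating over $\theta$ and using (1) and (5), we get

$$\int_0^1\frac{\mathbb E\,F_t(C,W_{1-t})}{t}\,dt\le\frac85\,p(C).$$

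For each $t$, the minimum over $W$ is at most the expectation. ∎

## 5. Proof of Theorem 1

Attach a new leaf to each terminal by a zero-cost edge, and make these leaves the terminals. This does not change OPT. Fix an integer $h\ge1$.

For each $Q\subseteq R$ with $2\le|Q|\le2^h$, compute a minimum-power tree $C_Q$ containing $Q$. This takes polynomial time for fixed $h$ [5, Section 2]. One method is the following.

1. For each vertex $v$ and each cost $a$ of an edge at $v$, create a node $(v,a)$ of weight $a$.
2. Join $(u,a)$ to $(v,a')$ whenever $uv\in E$ and $c(uv)\le\min(a,a')$.
3. Solve node-weighted Steiner tree for the constantly many terminals $(v,0)$, $v\in Q$, by the Dreyfus–Wagner dynamic program.

After pruning, the leaf set of $C_Q$ is exactly $Q$. Let $\mathcal K$ consist of all pieces $(C_Q,W)$, where $W$ ranges over the spanning trees on $Q$. This list has polynomial size.

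Apply Lemma 3(a) to an optimal tree with leaf set $R$, obtaining sets $Q_1,\dots,Q_q$. Any choice of one witness tree for each $Q_a$ gives a cover. By Lemma 5,

$$\int_0^1\frac{\Gamma(t)}t\,dt\le\sum_a\int_0^1\min_W\frac{F_t(C_{Q_a},W)}t\,dt\le\frac85\sum_ap(C_{Q_a})\le\frac85\Big(1+\frac3h\Big)\mathrm{OPT}.$$

For the initial cover, take minimum-power paths from one terminal to all the others. Then $A\le|R|\cdot\mathrm{OPT}$. Lemma 4 with $z=\varepsilon/|R|$ returns a tree of power at most

$$(1+\varepsilon)\Big(\varepsilon+\frac85\Big(1+\frac3h\Big)\Big)\mathrm{OPT}.$$

Taking $h=\lceil1/\varepsilon\rceil$ and rescaling $\varepsilon$ proves Theorem 1. ∎

## 6. Spanning trees: proof of Theorem 2

Now let $R=V$. We run two algorithms and return the better tree.

Let $O$ be an optimal tree, and let $M$ be the cost of a minimum spanning tree. Apply Lemma 3(b) with $h=3\cdot10^{10}$, and put $k=2^{h+1}$. This partitions $O$ into subtrees $O_a$ with at most $k$ edges each. Their total power $P$ satisfies

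$$M\le c(O)\le P\le(1+10^{-10})\,\mathrm{OPT}.$$

An *occurrence* is a pair $(O_a,v)$ with $v\in V(O_a)$. Its *degree at $\theta$* is the number of active edges of $O_a$ at $v$. Let $\ell(\theta)$ be the number of occurrences of degree exactly one. Define

$$L=\int_0^\infty\ell(\theta)\,d\theta,\qquad\Delta=L+P-M,\qquad\eta=2\cdot10^{-5}.$$

The first algorithm handles $\Delta\ge\eta P$, and the second handles $\Delta\le\eta P$.

### 6.1 The first algorithm

Apply Lemma 4 to the list of all pieces $(C,E(C))$, where $C$ is a subtree of $G$ with at most $k$ edges. Start from the single edges of a minimum spanning tree, so that $A=2M$.

The trees $O_a$ form a cover, and its loads are the degrees of the occurrences. For every integer $d\ge1$,

$$\varphi_x(d)\le1+x+x^2(d-2)-x(1-x)\,\mathbf 1_{d=1}.$$

At any threshold, the active edges form a forest in the disjoint union of the $O_a$. So the sum of $d-2$ over the occurrences of positive degree is at most zero. With $x=1-t$, equation (5) gives

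$$\Gamma(t)/t\le(1+x)P-x(1-x)L.$$

The output $T_1$ therefore satisfies

$$\frac{p(T_1)}{1+\varepsilon}\le\Big(\frac32+\frac{\tau^2}2\Big)P-2\tau(P-M)-L\int_0^{1-\tau}x(1-x)\,dx. \tag{8}$$

Take $\varepsilon=10^{-10}$ and $z=2\eta$, so that $\tau\in[\eta,2\eta]$. The integral in (8) then exceeds $2\tau$. If $\Delta\ge\eta P$, the right side of (8) is at most

$$\Big(\frac32+\frac{\tau^2}2-2\tau\eta\Big)P\le\Big(\frac32-\frac32\eta^2\Big)P.$$

In that case,

$$p(T_1)\le(1+10^{-10})^2\Big(\frac32-6\cdot10^{-10}\Big)\mathrm{OPT}\le\Big(\frac32-10^{-10}\Big)\mathrm{OPT}. \tag{9}$$

### 6.2 Packing paths in a matroid

Let $\mathcal N$ be a matroid of rank $\rho$ on a set of edges of $G$, with a polynomial-time independence test. A *packing* is a family $I$ of edge-disjoint paths, each with between $2$ and $k$ edges, whose union is independent. We also write $I$ for the union.

A *$j$-window* is a set of $j$ consecutive edges on one of the paths. Let $S_j(I)$ be the number of $j$-windows. Counting path by path gives

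$$|I|=2S_2(I)-S_3(I). \tag{10}$$

**Lemma 8.** For fixed $k$, we can find in polynomial time a packing $I$ such that, for every packing $J$,

$$55\,S_2(I)\ge31\,S_2(J)-3\rho.$$

We use the exchange theorem of Greene and Magnanti [6]:

> If $B,B'$ are bases of a matroid and $B_1,\dots,B_q$ partition $B$, then $B'$ has a partition $B'_1,\dots,B'_q$ such that every $(B\setminus B_a)\cup B'_a$ is a base.

We also use its dual form: $B'$ has a partition such that every $(B'\setminus B'_a)\cup B_a$ is a base. To derive it, make $B$ and $B'$ disjoint using parallel copies, and apply the theorem in the dual of the restriction to $B\cup B'$.

*Proof of Lemma 8.* Run local search from the empty packing, maximizing

$$\Psi=5S_2+S_3.$$

A move deletes at most $k$ edges, splitting the paths accordingly and discarding leftover single edges. It then adds new paths with at most $3k$ edges in total. The result must be a packing. There are polynomially many moves, and $\Psi$ is an integer between $0$ and $6\rho$. So we reach a local optimum $I$ in polynomial time.

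Fix a packing $J$. By adding parallel copies, we may treat $I$ and $J$ as disjoint. An independent set never contains two copies of one edge, so the moves below are valid in the original matroid.

*Inserting a path of $J$.* Extend $I$ and $J$ to bases and apply the dual form of the exchange theorem. For the paths $J_a$ of $J$, we obtain pairwise disjoint sets $D_a\subseteq I$ such that $|D_a|\le k$ and $(I\setminus D_a)\cup J_a$ is independent.

Deleting $D_a$ and adding $J_a$ does not increase $\Psi$. Each $j$-window of $I$ is destroyed by at most $j$ of these moves. Summing over $a$,

$$10S_2(I)+3S_3(I)\ge5S_2(J)+S_3(J). \tag{11}$$

*Removing a path of $I$.* Let $Z\subseteq J$ be maximal such that $I\cup Z$ is independent. Then $|J\setminus Z|\le|I|$. No 2-window of $J$ lies inside $Z$, since it could otherwise be added to $I$.

The 2-windows of $J$ have $2S_2(J)$ incidences with edges, and at most $2|I|$ of these involve edges outside $Z$. So at least $2S_2(J)-2|I|$ of the 2-windows have exactly one edge in $Z$.

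Restrict the matroid to $I\cup J$ and contract $Z$. In this minor, $I$ is a base and $J\setminus Z$ is independent. Extend the latter to a base, and apply the exchange theorem to the partition of $I$ into its paths $I_a$. This gives a partition of $J\setminus Z$ into sets $Y_a$ such that $|Y_a|\le k$ and $(I\setminus I_a)\cup Y_a\cup Z$ is independent in $\mathcal N$.

For each $a$, consider the following move. Delete $I_a$. Take the edges of $Y_a$, together with the edges of $Z$ consecutive to them on paths of $J$. Add the maximal runs of length at least two that these edges form along the paths of $J$. This adds at most $3k$ edges and gives a packing.

Every 2-window of $J$ with exactly one edge in $Z$ is created by one of these moves. The total value deleted over all the moves is $\Psi(I)$. Local optimality therefore gives

$$5S_2(I)+S_3(I)\ge10S_2(J)-10|I|.$$

By (10), this is equivalent to

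$$25S_2(I)-9S_3(I)\ge10S_2(J). \tag{12}$$

Add three times (11) to (12), and use (10) for $J$:

$$55S_2(I)\ge25S_2(J)+3S_3(J)=31S_2(J)-3|J|\ge31S_2(J)-3\rho.\qquad∎$$

### 6.3 The second algorithm

Let $\beta=1.005$. For an offset $u\in[0,1)$ and $i\in\mathbb Z$, define

$$\theta_i=\beta^{i+u},\qquad E_i=\{e:\theta_{i-1}<c(e)\le\theta_i\}.$$

Let $\mathcal N_i$ be the graphic matroid on $E_i$ obtained after contracting all edges of cost at most $\theta_{i-1}$. Let $\rho_i$ be its rank. Every minimum spanning tree has exactly $\rho_i$ edges in $E_i$.

For each nonempty class, compute a packing $I_i$ by Lemma 8 and extend it to a base of $\mathcal N_i$. These bases, together with a maximal forest of zero-cost edges, form a spanning tree $T(u)$.

The partition into classes changes only when some $\theta_i$ crosses an edge cost. So we can try all of the at most $|E|$ partitions. Let $T_2$ be the best tree found.

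A path with $q$ edges in $E_i$ has power at most $(q+1)\theta_i$, and power is subadditive over unions. Hence

$$p(T(u))\le\sum_i\theta_i\big(2\rho_i-S_2(I_i)\big). \tag{13}$$

**A comparison packing.** Let $E_{\le\theta}$ be the set of edges of cost at most $\theta$. With $\operatorname{rk}$ denoting the rank function of the graphic matroid of $G$, put

$$\delta(\theta)=\operatorname{rk}(E_{\le\theta})-|O\cap E_{\le\theta}|\ge0.$$

This is the number of active edges of $O$ minus the number of active edges of a minimum spanning tree. Therefore $\int_0^\infty\delta(\theta)\,d\theta=c(O)-M$.

The rank of $O\cap E_i$ in $\mathcal N_i$ is at least

$$|O\cap E_{\le\theta_i}|-\operatorname{rk}(E_{\le\theta_{i-1}})=|O\cap E_i|-\delta(\theta_{i-1}).$$

So $O\cap E_i$ can be made independent by deleting at most $\delta(\theta_{i-1})$ edges.

Let $n_i$ be the number of occurrences whose most expensive incident edge lies in $E_i$. At least $n_i-\ell(\theta_{i-1})$ of them have two or more incident edges in $E_i$. At each such occurrence, link two of these edges. The links chain the edges of $O\cap E_i$ into edge-disjoint paths. Each path lies inside one $O_a$, so it has at most $k$ edges.

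Now delete at most $\delta(\theta_{i-1})$ edges to obtain independence, and discard single-edge paths. Each deletion destroys at most two links. We obtain a packing $J_i$ with

$$S_2(J_i)\ge n_i-\ell(\theta_{i-1})-2\delta(\theta_{i-1}).$$

Lemma 8 and (13) now give

$$55\,p(T(u))\le\sum_i\theta_i\Big(113\rho_i-31n_i+31\ell(\theta_{i-1})+62\delta(\theta_{i-1})\Big). \tag{14}$$

**Averaging over the offset.** Choose $u$ uniformly at random. Rounding a positive cost up to the next $\theta_i$ multiplies it by $\gamma=(\beta-1)/\ln\beta\le1.0025$ in expectation. Thus

$$\mathbb E\sum_i\theta_i\rho_i=\gamma M,\qquad\mathbb E\sum_i\theta_in_i=\gamma P.$$

For any nonnegative integrable function $f$, a change of variables gives

$$\mathbb E\sum_i\theta_if(\theta_{i-1})=\frac\beta{\ln\beta}\int_0^\infty f(\theta)\,d\theta,$$

and $\beta/\ln\beta<202$. Take expectations in (14) and use $M\le c(O)\le P$:

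$$55\,p(T_2)\le\gamma(113M-31P)+202\big(31L+62(c(O)-M)\big)\le82.205\,P+12524\,\Delta.$$

If $\Delta\le\eta P$, this gives $p(T_2)\le1.4992\,P\le1.4993\,\mathrm{OPT}$. Together with (9), this proves the first statement of Theorem 2.

### 6.4 Costs in $\{0,1\}$

We may assume that $O$ contains a maximal forest of zero-cost edges. Indeed, replacing $O$ by a minimum spanning tree of $O\cup E_{\le0}$ does not increase its power. Then $\delta\equiv0$.

Run the second algorithm with the unit-cost edges as a single class, without rounding. The derivation of (14) gives

$$p(T_2)\le\frac{113M-31P+31L}{55}\le\frac{82P+31L}{55}.$$

The integral in (8) is at least $1/6-\tau^2/2$, and $L\le P$. Hence

$$\frac{p(T_1)}{1+\varepsilon}\le\Big(\frac32+\tau^2\Big)P-\frac L6.$$

If $L\le P/80$, the first bound is at most $1.49796\,P$. Otherwise the second is at most $1.49792\,P$. In either case, the better tree has power at most $1.498\,\mathrm{OPT}$. This completes the proof of Theorem 2. ∎
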